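\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[prop]{Definition}
\newtheorem{rmrk}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\piv}{\boldsymbol{g}}
\newcommand{\Dt}{\boldsymbol{f}}
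\newcommand{\mt}{\mathsf{t}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\cop}{^{\mathrm{cop}}}
\newcommand{\hmod}{H\text{-mod}}
\newcommand{\hpmod}{H\text{-pmod}}

\title[Modified traces from the integral]{Modified traces for quasi-Hopf algebras:\\ a short proof from the integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Gainutdinov and Runkel, and independently Shibata and Shimizu, identified the modified traces on projective modules over a finite-dimensional unimodular pivotal quasi-Hopf algebra with its cointegrals. We give a short proof of this theorem, including existence, uniqueness, non-degeneracy and the necessity of unimodularity, over an arbitrary field. The trace is defined by one formula: write an endomorphism as an average over the integral, and take the quantum trace of the linear map being averaged. No result about cointegrals or about modified traces is assumed. We illustrate the method on the symplectic fermion quasi-Hopf algebras.
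\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a pivotal finite tensor category which is not semisimple, the categorical trace is zero on every projective object. Modified traces \cite{GKP1,GPV,GKP2} are a substitute. They live on a tensor ideal, for us the ideal of projective objects, and they can be non-degenerate there. This makes them an ingredient of non-semisimple topological field theories, see e.g.\ \cite{DGP,CGPV}.

For a unimodular pivotal Hopf algebra, Beliakova, Blanchet and Gainutdinov showed that modified traces correspond to cointegrals \cite{BBG}. The quasi-Hopf case is due to Berger, Gainutdinov and Runkel \cite{BGR} and to Shibata and Shimizu \cite{SS1}. These proofs build the trace out of a cointegral, and so they rest on the theory of cointegrals. In \cite{BGR} one needs their existence, uniqueness, non-degeneracy and Nakayama automorphism, which come from the structure theorem for quasi-Hopf bimodules \cite{HN}, as well as the action of the antipode on them \cite{BC2}. Three results of \cite{BBG} then extend the symmetrised cointegral to all projectives, reduce the partial trace property to a generator, and transfer non-degeneracy.

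There are also categorical proofs of existence, uniqueness and non-degeneracy of the trace. They use the projective cover of the tensor unit \cite{GKP3} or the Nakayama functor \cite{SS2,SW}, and they do not address cointegrals of quasi-Hopf algebras.

The proof given here uses none of these results. We construct the trace first, and the properties of cointegrals follow from it.

\medskip

Here is the statement in its right-handed form; conventions are collected in Sections~\ref{sec:traces} and~\ref{sec:qhopf}, and both forms appear in Theorem~\ref{thm:main}.

\begin{thm}[\cite{BGR,SS1}]\label{thm:intro}
Let $H$ be a finite-dimensional quasi-Hopf algebra with pivot $\piv$. The projective $H$-modules carry a non-degenerate right modified trace if and only if $H$ is unimodular. In that case the relation
\[
 \mt_H(f)=\lambda\big(\piv f(1)\big)\ ,\qquad f\in\End_H(H)\ ,
\]
is a bijection between right modified traces $\mt_\bullet$ and right cointegrals $\lambda$. Both spaces have dimension one, and each non-zero right modified trace is non-degenerate.
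\end{thm}

The construction is as follows. Let $\Lambda\in H$ be a non-zero two-sided integral, and let $\alpha,\beta$ be the evaluation and coevaluation elements. For each endomorphism $f$ of a projective module $P$ there is a $\kk$-linear map $\varphi:P\to P$ with $f\beta=\Lambda_{(1)}\,\varphi\,S(\Lambda_{(2)})$, and we put
\begin{equation}\label{eq:intro}
 \mt_P(f)=\Tr_P\big(\piv S^{-1}(\alpha)\,\varphi\big)\ .
\end{equation}
The categorical trace of $f$ is $\eps(\Lambda)$ times this number. Thus \eqref{eq:intro} divides the categorical trace by $\eps(\Lambda)$, and it does so even when $\eps(\Lambda)=0$. That it is well defined, cyclic, compatible with partial traces and non-degenerate all follows from one fact: on a projective module, $\Lambda$ maps the coinvariants isomorphically onto the invariants. This fact only has to be checked for $H$, where both spaces are lines. The link to cointegrals is then made by testing the trace on one endomorphism of $H\ot H$, and by passing to duals.

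\medskip

Several of the ideas have earlier sources. For group algebras, writing endomorphisms of projectives as averages is Higman's criterion \cite{Hi}, and the isomorphism just mentioned is the norm map of Tate cohomology \cite{Br}. The closest earlier construction is that of \cite{GKP3}, which lifts along the projective cover of the unit and uses that its endomorphism ring is local. The pairing of Lemma~\ref{lem:pairing} and its naturality appear in \cite{CGPV}, where they are derived from a given modified trace; we go in the opposite direction. The calculations in Lemma~\ref{lem:coint} and Proposition~\ref{prop:equation}\,(1) are reduced versions of calculations in \cite{BBG,BGR}. The element $E$ of Proposition~\ref{prop:equation} is familiar from \cite{HN,BC1}. Our contribution is to take \eqref{eq:intro} as the definition, and to show that these few steps then prove the whole theorem.

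\medskip

Sections~\ref{sec:traces} and~\ref{sec:qhopf} recall the definitions, together with the standard formulas for duals in $\hmod$, and rewrite the cointegral equation. The theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:example} treats an example.

\medskip

The ground field $\kk$ is arbitrary.

\section{Modified traces}\label{sec:traces}

This section fixes notation for a $\kk$-linear pivotal category $\mathcal C$ whose projective objects are closed under tensoring with any object. Coherence isomorphisms are suppressed. The left and right duality maps are
\begin{align*}
 \ev_W&:W^\vee\ot W\to\one\ , & \coev_W&:\one\to W\ot W^\vee\ ,\\
 \tev_W&:W\ot W^\vee\to\one\ , & \tcoev_W&:\one\to W^\vee\ot W\ .
\end{align*}
The partial traces of $f\in\End(A\ot W)$ and of $f'\in\End(W\ot A)$ are
\begin{align*}
 \tr^r_W(f)&=(\id\ot\tev_W)(f\ot\id)(\id\ot\coev_W)\ ,\\
 \tr^l_W(f')&=(\ev_W\ot\id)(\id\ot f')(\tcoev_W\ot\id)\ .
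\end{align*}
We identify $(A\ot W)^\vee$ with $W^\vee\ot A^\vee$ in the canonical way. We need four rules which hold in every pivotal category; each is an isotopy of string diagrams, see e.g.\ \cite{Se}.
\begin{enumerate}
\item[(D1)] The following maps are bijective:
\begin{align*}
 \Hom(A\ot W,B)&\to\Hom(A,B\ot W^\vee)\ ,& f&\mapsto(f\ot\id)(\id\ot\coev_W)\ ,\\
 \Hom(A,W)&\to\Hom(A\ot W^\vee,\one)\ ,& f&\mapsto\tev_W(f\ot\id)\ .
\end{align*}
\item[(D2)] For $f:A\to B$ one has
\[
 (f\ot\id)\coev_A=(\id\ot f^\vee)\coev_B\ ,\qquad
 \tev_A(\id\ot f^\vee)=\tev_B(f\ot\id)\ .
\]
\item[(D3)] $\coev_{A\ot W}=(\id\ot\coev_W\ot\id)\coev_A$ and $\tev_{A\ot W}=\tev_A(\id\ot\tev_W\ot\id)$.
\item[(D4)] $\tr^l_W(f)^\vee=\tr^r_{W^\vee}(f^\vee)$ for $f\in\End(W\ot A)$.
\end{enumerate}

\begin{mydef}
A \textsl{right modified trace} consists of linear forms $\mt_P:\End(P)\to\kk$, one for each projective $P$, such that
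\[
 \mt_P(ff')=\mt_{P'}(f'f)\qquad\text{and}\qquad
 \mt_{P\ot W}(f'')=\mt_P\big(\tr^r_W(f'')\big)
\]
for all projective $P,P'$, all $W\in\mathcal C$, and all $f:P'\to P$, $f':P\to P'$ and $f''\in\End(P\ot W)$. These conditions are \textsl{cyclicity} and the \textsl{partial trace property}. For a \textsl{left modified trace} one uses $W\ot P$ and $\tr^l_W$ instead. In either case $\mt_\bullet$ is \textsl{non-degenerate} if $(f,f')\mapsto\mt_P(ff')$ is a non-degenerate pairing of $\Hom(M,P)$ with $\Hom(P,M)$ for every projective $P$ and every $M\in\mathcal C$.
\end{mydef}

\section{Quasi-Hopf algebras and cointegrals}\label{sec:qhopf}

From now on $H$ is a finite-dimensional pivotal quasi-Hopf algebra, $\hmod$ is its category of finite-dimensional left modules, and $\hpmod$ is the subcategory of projectives. Our conventions agree with \cite{BGR}.

\subsection*{Quasi-Hopf algebras}
We write $\Delta(h)=h_{(1)}\ot h_{(2)}$ and $X=X_1\ot X_2\ot\cdots$ for tensors, omitting sums. The coassociator $\Phi$, with inverse $\Psi$, acts as the associator $A\ot(B\ot C)\to(A\ot B)\ot C$. The antipode $S$ is bijective, $\eps(\alpha)=\eps(\beta)=1$, and among the axioms \cite{Dr} are
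\begin{equation}\label{eq:axioms}
 \Psi\cdot(\Delta\ot\id)\Delta(h)=(\id\ot\Delta)\Delta(h)\cdot\Psi\ ,\qquad
 S(h_{(1)})\,\alpha\, h_{(2)}=\eps(h)\alpha\ .
\end{equation}
Set
\[
 p=\Phi_1\ot\Phi_2\,\beta S(\Phi_3)\ ,\qquad q=\Psi_1\ot S^{-1}(\alpha\Psi_3)\Psi_2\ .
\]
Applying $x\ot y\ot z\mapsto x\ot S^{-1}(\alpha z)y$ to the first equation in \eqref{eq:axioms}, and using the second, gives the usual identity
\begin{equation}\label{eq:q}
 \big(1\ot S^{-1}(h_{(2)})\big)\,q\,\Delta(h_{(1)})=(h\ot1)\,q\ .
\end{equation}

Let $\sigma$ be the algebra anti-automorphism $x\ot y\mapsto S(y)\ot S(x)$ of $H\ot H$. The Drinfeld twist $\Dt\in H\ot H$ is invertible and satisfies \cite{Dr}
\begin{equation}\label{eq:twist}
 \sigma(\Delta(h))=\Dt\,\Delta(S(h))\,\Dt^{-1}\ .
\end{equation}
The \textsl{pivot} is an invertible element $\piv\in H$ with
\begin{equation}\label{eq:pivot}
 S^2(h)=\piv h\piv^{-1}\ ,\qquad \Delta(\piv)=\Dt^{-1}\sigma(\Dt)\,(\piv\ot\piv)\ .
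\end{equation}
It obeys $\eps(\piv)=1$ and $S(\piv)=\piv^{-1}$, and it makes $\hmod$ pivotal \cite{BT}.

\subsection*{Duals and partial traces}
The dual $W^\vee$ of a module is $W^*$ with $(h\xi)(w)=\xi(S(h)w)$, and the dual of a morphism is its transpose. With dual bases $w_j$, $w^j$ the duality maps are
\begin{align*}
 \ev_W(\xi\ot w)&=\xi(\alpha w)\ , & \coev_W(1)&=\textstyle\sum_j\beta w_j\ot w^j\ ,\\
 \tev_W(w\ot\xi)&=\xi\big(\piv S^{-1}(\alpha)w\big)\ , &
 \tcoev_W(1)&=\textstyle\sum_j w^j\ot\piv^{-1}S(\beta)w_j\ .
\end{align*}
Once the associators are inserted, the first map in (D1) sends $f:A\ot W\to B$ to
\begin{equation}\label{eq:adj}
 a\longmapsto\textstyle\sum_j f\big(p\,(a\ot w_j)\big)\ot w^j\ ,
\end{equation}
and $\id\ot\tev_W$ sends $(a\ot w)\ot\xi$ to $(\id\ot\xi)\big((1\ot\piv)\,q\,(a\ot w)\big)$. Hence
\begin{equation}\label{eq:ptr}
 \tr^r_W(f)(a)=\sum_j(\id\ot w^j)\Big((1\ot\piv)\,q\,f\big(p\,(a\ot w_j)\big)\Big)\ .
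\end{equation}
The same substitution, with $p^L=\Psi_2S^{-1}(\Psi_1\beta)\ot\Psi_3$ and $q^L=S(\Phi_1)\alpha\Phi_2\ot\Phi_3$, gives
\[
 \tr^l_W(f)(a)=\sum_j(w^j\ot\id)\Big((\piv^{-1}\ot1)\,q^L f\big(p^L(w_j\ot a)\big)\Big)\ .
\]
Up to flipping the tensor factors, this is \eqref{eq:ptr} for the coopposite quasi-Hopf algebra $H\cop$. The latter has coassociator $\Psi_3\ot\Psi_2\ot\Psi_1$, antipode $S^{-1}$, elements $S^{-1}(\alpha)$, $S^{-1}(\beta)$ and pivot $\piv^{-1}$. So passing to $H\cop$ exchanges left and right modified traces.

\subsection*{Integrals and cointegrals}
A \textsl{left integral} is an element $\Lambda\in H$ with $h\Lambda=\eps(h)\Lambda$ for all $h$. Left integrals form a one-dimensional space; Lemma~\ref{lem:free} includes a proof. So for $\Lambda\neq0$ we have $\Lambda h=\gamma(h)\Lambda$ with a character $\gamma$, and $H$ is \textsl{unimodular} if $\gamma=\eps$.

\begin{mydef}[\cite{HN,BC2}]
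Put $\mathsf U=\Dt^{-1}\sigma(q)$ and $\mathsf V=\sigma^{-1}(\Dt p)$. A \textsl{left cointegral} is a form $\lambda\in H^*$ such that, for all $h\in H$,
\begin{equation}\label{eq:coint}
 (\id\ot\lambda)\big(\mathsf V\Delta(h)\mathsf U\big)=\gamma(\Phi_1)\,\lambda\big(hS(\Phi_2)\big)\,\Phi_3\ .
\end{equation}
The \textsl{right cointegrals} of $H$ are the left cointegrals of $H\cop$. For unimodular $H$, the \textsl{symmetrised} left (resp.\ right) cointegrals are the forms $h\mapsto\lambda(\piv^{-1}h)$ (resp.\ $h\mapsto\lambda(\piv h)$), with $\lambda$ a left (resp.\ right) cointegral.
\end{mydef}

For unimodular $H$ the right-hand side of \eqref{eq:coint} is $\lambda(h)1$. We compare this with the following equation for a form $s\in H^*$, in which $s\ot\piv$ stands for $x\ot y\mapsto s(x)\piv y$:
\begin{equation}\label{eq:star}
 (s\ot\piv)\big(q\,\Delta(a)\,p\big)=s(a)\,1\qquad\text{for all }a\in H\ .
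\end{equation}

\begin{lemma}\label{lem:coint}
Let $H$ be unimodular. A form $s$ solves \eqref{eq:star} if and only if $s\circ S^{-1}$ is a symmetrised left cointegral.
\end{lemma}

\begin{proof}
Define $\lambda\in H^*$ by $\lambda(\piv^{-1}h)=s(S^{-1}(h))$. Since $\piv^{-1}S(b)=S^{-1}(\piv b)$, this says $s(b)=\lambda(S^{-1}(\piv b))$ for all $b$. By \eqref{eq:pivot}, $\sigma^2$ is conjugation by $\piv\ot\piv$, and
\[
 \sigma(\mathsf U)=\sigma^2(q)\,\sigma(\Dt)^{-1}=(\piv\ot\piv)\,q\,\Delta(\piv^{-1})\,\Dt^{-1}\ .
\]
Together with \eqref{eq:twist} and $\sigma(\mathsf V)=\Dt p$ this yields
\[
 \sigma\big(\mathsf V\Delta(h)\mathsf U\big)=(\piv\ot\piv)\,q\,\Delta(a)\,p\ ,\qquad\text{where } a=\piv^{-1}S(h)\ .
\]
Apply $(\lambda\circ S^{-1})\ot\id$ to obtain
\[
 S\Big((\id\ot\lambda)\big(\mathsf V\Delta(h)\mathsf U\big)\Big)=(s\ot\piv)\big(q\,\Delta(a)\,p\big)\ .
\]
As $\lambda(h)=s(a)$ and $h\mapsto a$ is bijective, \eqref{eq:coint} for $\lambda$ is equivalent to \eqref{eq:star} for $s$.
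\end{proof}

\section{Modified traces from the integral}\label{sec:proof}

\subsection*{Free modules}
The first lemma is well known, cf.\ \cite{Sch,HN,BC1}. It follows directly from rigidity.

\begin{lemma}\label{lem:free}
For $W\in\hmod$, the module $H\ot W$ is free on the elements $p\,(1\ot w_j)$. The space of left integrals has dimension one.
\end{lemma}

\begin{proof}
By (D1) and \eqref{eq:adj}, the map
\[
 \Hom_H(H\ot W,B)\cong\Hom_H(H,B\ot W^\vee)\cong B\ot W^*\ ,\qquad
 f\mapsto\textstyle\sum_jf\big(p\,(1\ot w_j)\big)\ot w^j
\]
is bijective for each $B\in\hmod$. This is the universal property of a basis. In particular $H\ot H^\vee$ is free of rank $\dim H$, so by (D1)
\[
 \dim H=\dim\End_H(H)=\dim\Hom_H(\one,H\ot H^\vee)=\dim H\cdot\dim\Hom_H(\one,H)\ .
\]
Finally, $\Hom_H(\one,H)$ is the space of left integrals.
\end{proof}

It follows that $P\ot W$ is projective whenever $P$ is. Using $H\cop$, so is $W\ot P$.

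\subsection*{Dividing by the integral}
In this subsection $H$ is unimodular and $\Lambda$ is a non-zero integral. For a module $Q$ we identify $\Hom_H(\one,Q)$ with the space $Q^H$ of vectors on which $H$ acts through $\eps$.

\begin{lemma}\label{lem:pairing}
Let $Q$ be projective. Then $Q^H=\Lambda Q$, and
\[
 \langle u,\Lambda x\rangle:=u(x)\ ,\qquad u\in\Hom_H(Q,\one)\ ,\ x\in Q\ ,
\]
is a well-defined non-degenerate pairing of $\Hom_H(Q,\one)$ with $\Hom_H(\one,Q)$. For morphisms $v:\one\to Q$, $\phi:Q\to Q'$ and $u:Q'\to\one$ with $Q'$ projective,
\begin{equation}\label{eq:move}
 \langle u,\phi v\rangle=\langle u\phi,v\rangle\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $H^+=\ker\eps$. Since $\Lambda$ is two-sided, $x\mapsto\Lambda x$ induces a map $Q/H^+Q\to Q^H$, natural in $Q$. For $Q=H$ both spaces are one-dimensional and $1\mapsto\Lambda$, so the map is bijective. Bijectivity passes to direct sums and summands, hence to all projective $Q$. Since $\Hom_H(Q,\one)$ is the dual space of $Q/H^+Q$, the first claim follows. For $v=\Lambda x$, both sides of \eqref{eq:move} equal $u(\phi(x))$.
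\end{proof}

For projective $P$ and $f\in\End_H(P)$ we now define
\begin{equation}\label{eq:def}
 \mt_P(f)=\big\langle\,\tev_P\,,\,(f\ot\id)\coev_P\,\big\rangle\ .
\end{equation}
Under the identification $P\ot P^*=\End_\kk(P)$ this is formula \eqref{eq:intro}.

\begin{prop}\label{prop:trace}
The family \eqref{eq:def} is a non-degenerate right modified trace.
\end{prop}

\begin{proof}
Let $M$ be any module, $f:M\to P$ and $f':P\to M$. By (D2) and \eqref{eq:move},
\begin{align}
 \mt_P(ff')&=\big\langle\,\tev_P\,,\,(\id\ot f'^\vee)(f\ot\id)\coev_M\,\big\rangle\notag\\
 &=\big\langle\,\tev_M(f'\ot\id)\,,\,(f\ot\id)\coev_M\,\big\rangle\ .\label{eq:key}
\end{align}
By (D1), the last expression is the pairing of Lemma~\ref{lem:pairing} for $Q=P\ot M^\vee$. This proves non-degeneracy. If $M$ is projective, \eqref{eq:move} lets us move $f'\ot\id$ to the right-hand slot, which gives $\mt_M(f'f)$. This proves cyclicity. For $f\in\End_H(P\ot W)$, rule (D3) gives
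\[
 \mt_{P\ot W}(f)=\big\langle\,\tev_P(\id\ot\tev_W\ot\id)\,,\,(f\ot\id\ot\id)(\id\ot\coev_W\ot\id)\coev_P\,\big\rangle\ .
\]
Moving $\id\ot\tev_W\ot\id$ to the right-hand slot turns this into $\mt_P(\tr^r_W(f))$.
\end{proof}

\subsection*{The main theorem}
The endomorphisms of $H$ are the right multiplications $r_a$, $a\in H$. The \textsl{form} of a left or right modified trace $\ms_\bullet$ is $s\in H^*$, $s(a)=\ms_H(r_a)$. It is symmetric by cyclicity, and the pairing $(a,b)\mapsto s(ab)$ is non-degenerate if $\ms_\bullet$ is. The form determines the trace: a projective $P$ is a summand of a free module, so $\id_P=\sum_i\iota_i\pi_i$ with $\iota_i:H\to P$ and $\pi_i:P\to H$, and then $\ms_P(f)=\sum_i\ms_H(\pi_if\iota_i)$.

For unimodular $H$, let $t$ be the form of the trace \eqref{eq:def}. The map $r_\Lambda$ is the composite $H\xrightarrow{\eps}\one\xrightarrow{\Lambda}H$, so \eqref{eq:key} with $M=\one$ gives $t(\Lambda)=\langle\eps,\Lambda\rangle=1$.

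\begin{prop}\label{prop:equation}
Let $H$ be unimodular and put $E=q\,\Delta(\Lambda)\,p$.
\begin{enumerate}
\item The form of any right modified trace solves \eqref{eq:star}.
\item $t$ is the only linear form with $t(E_1)E_2=\piv^{-1}$, and the solutions of \eqref{eq:star} are the multiples of $t$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\ms_\bullet$ be a right modified trace with form $s$, and fix $a\in H$ and $\xi\in H^*$. Define morphisms $\iota:H\to H\ot H$ and $\pi:H\ot H\to H$ by
\[
 \iota(1)=\Delta(a)\,p\ ,\qquad \pi\big(p\,(1\ot w)\big)=\xi(w)\,1\quad(w\in H)\ ,
\]
as Lemma~\ref{lem:free} permits. Then $\pi\iota(1)=\xi(1)\,a$ and $\iota\pi\big(p\,(1\ot w)\big)=\xi(w)\,\Delta(a)p$. Cyclicity, the partial trace property and \eqref{eq:ptr} give
\[
 \xi(1)\,s(a)=\ms_{H\ot H}(\iota\pi)=s\big(\tr^r_H(\iota\pi)(1)\big)=\xi\Big((s\ot\piv)\big(q\,\Delta(a)\,p\big)\Big)\ .
\]
Since $\xi$ is arbitrary, this is \eqref{eq:star}.

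(2) Consider the linear map $\Theta:H^*\to H$, $s\mapsto s(E_1)E_2$. If $s$ solves \eqref{eq:star}, then taking $a=\Lambda$ shows $\Theta(s)=s(\Lambda)\piv^{-1}$. In particular $\Theta(t)=\piv^{-1}$ by (1). Multiplying \eqref{eq:q} on the right by $\Delta(\Lambda)p$ gives $(h\ot1)E=(1\ot S^{-1}(h))E$, and therefore
\[
 t(hE_1)E_2=S^{-1}(h)\,\piv^{-1}\qquad\text{for all }h\in H\ .
\]
So $\Theta$ is surjective, and hence injective. This proves the first claim, and shows that every solution $s$ equals $s(\Lambda)\,t$.
\end{proof}

The following is \cite[Thm.\,4.5]{BGR}. It contains Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $(H,\piv)$ be a finite-dimensional pivotal quasi-Hopf algebra over $\kk$.
\begin{enumerate}
\item $\hpmod$ has a non-degenerate right (left) modified trace if and only if $H$ is unimodular.
\end{enumerate}
If $H$ is unimodular, then moreover:
\begin{enumerate}\setcounter{enumi}{1}
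\item The right (left) modified traces form a one-dimensional space, and the non-zero ones are non-degenerate.
\item Sending a trace to its form is a bijection from right (left) modified traces to symmetrised right (left) cointegrals.
\end{enumerate}
\end{thm}

\begin{proof}
(2) A trace is determined by its form. By Proposition~\ref{prop:equation}, the right modified traces are thus the multiples of $\mt_\bullet$, which is non-degenerate by Proposition~\ref{prop:trace}. For left traces use $H\cop$.

\smallskip
(1) If $H$ is unimodular, apply (2). Conversely, let $s$ be the form of a non-degenerate trace and let $\Lambda$ be a left integral. For all $a,b\in H$ we have $s(b\Lambda a)=s(ab\Lambda)=\eps(a)\,s(b\Lambda)$. Hence $\Lambda a=\eps(a)\Lambda$.

\smallskip
(3) By Lemma~\ref{lem:coint} and Proposition~\ref{prop:equation}, the symmetrised left cointegrals are the multiples of $t\circ S^{-1}$. In view of (2), the left-handed statement follows once we find a left modified trace with form $t\circ S^{-1}$. We use the dual trace, as in \cite{GKP3}.

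Since $t$ is non-degenerate, the morphism $\theta:H\to H^\vee$, $\theta(h)(b)=t(S(h)b)$, is an isomorphism. In particular duals of projectives are projective, and we can set $\mt^\vee_P(f)=\mt_{P^\vee}(f^\vee)$. This family is cyclic, and by (D4) it is a left modified trace. Since $t$ is symmetric,
\[
 \big(r_a^\vee\theta(h)\big)(b)=t\big(S(h)\,ba\big)=t\big(aS(h)\,b\big)=\theta\big(hS^{-1}(a)\big)(b)\ .
\]
So $\theta^{-1}r_a^\vee\theta=r_{S^{-1}(a)}$, and $\mt^\vee_H(r_a)=t(S^{-1}(a))$ as required.

The right-handed statement is the left-handed one for $(H\cop,\piv^{-1})$.
\end{proof}

\begin{rmrk}
For unimodular pivotal $H$ we have also reproved the facts about cointegrals which \cite{BGR} takes as input. Cointegrals exist and are unique up to a scalar, the non-zero ones are non-degenerate, the symmetrised ones are symmetric, and $S$ exchanges the left and right symmetrised ones. The results of \cite{HN,BC2} are more general, in that they need neither a pivot nor unimodularity.
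\end{rmrk}

\section{Example: symplectic fermions}\label{sec:example}

By Proposition~\ref{prop:equation}\,(2), the form $t$ is found by solving the single equation $t(E_1)E_2=\piv^{-1}$; compare the criterion for cointegrals in \cite[Thm.\,3.6]{BC2}. We do this for the quasi-Hopf algebras $\mathsf Q(N,\zeta)$ of \cite{FGR}, where $\kk=\mathbb C$, $N\geq1$ and $\zeta^4=(-1)^N$. Nothing in Section~\ref{sec:proof} depends on this example.

\subsection*{Structure}
We quote the data from \cite[Sec.\,5]{BGR}, where $\zeta$ is called $\beta$. The generators are $K$ and $f_1^\pm,\dots,f_N^\pm$. One has $K^4=1$, and $K$ anticommutes with each $f_k^\pm$. A basis is given by the subwords of
\[
 F=f_1^+\cdots f_N^+\,f_1^-\cdots f_N^-
\]
times $K^j$, $0\le j\le3$. With $e_0=\frac12(1+K^2)$ and $e_1=1-e_0$,
\begin{align*}
 \Delta(K)&=K\ot K-(1+(-1)^N)\,e_1K\ot e_1K\ ,\\
 \Delta(f_k^\pm)&=f_k^\pm\ot1+(e_0\pm ie_1)K\ot f_k^\pm\ ,\\
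 q&=1\ot1+e_1\ot e_1\big(\zeta^2(iK)^N-1\big)\ ,\\
 p&=1\ot1+e_0\ot e_1\big(\zeta^2(iK)^N-1\big)\ ,\\
 \piv&=\piv^{-1}=e_0K+e_1(-iK)^{N+1}\ .
\end{align*}
The element $\Lambda=F(1+K+K^2+K^3)$ is a two-sided integral.

\subsection*{The trace}

\begin{prop}
For $\mathsf Q(N,\zeta)$ one has
\[
 t(FK)=\tfrac12(1+i\zeta^{-2})\ ,\qquad t(FK^3)=\tfrac12(1-i\zeta^{-2})\ ,
\]
and $t$ vanishes on all other basis elements.
\end{prop}

\begin{proof}
For $z^4=1$ let $\pi_z\in\mathbb C[K]$ be the spectral idempotent with $K\pi_z=z\pi_z$. Then $\Lambda=4F\pi_1$. Put $z'=z$ and $c_z=1$ for $z=\pm1$, and put $z'=(-1)^Nz$ and $c_z=\zeta^2(iz')^N$ for $z=\pm i$. The formula for $\Delta(K)$ gives $\Delta(\pi_1)=\sum_z\pi_z\ot\pi_{z'}$, so
\[
 E=4\sum_zc_z\,F\pi_z\ot\pi_{z'}+\dots\ ,
\]
where the first tensor factors of the omitted terms involve only proper subwords of $F$. A form $s$ vanishing on the corresponding basis elements therefore satisfies $s(E_1)E_2=\piv^{-1}$ precisely when
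\[
 4\,s(F\pi_z)=z\quad(z=\pm1)\ ,\qquad
 4\,s(F\pi_z)=c_z^{-1}(-iz')^{N+1}=-i\zeta^{-2}z\quad(z=\pm i)\ .
\]
By Proposition~\ref{prop:equation}\,(2) this form is $t$. Now use $K^j=\sum_zz^j\pi_z$.
\end{proof}

The form $2\zeta^2\,t$ is the symmetrised cointegral given in \cite[Prop.\,5.1]{BGR}.

\end{document}
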